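\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Po}{\Pi^{po}}
\newcommand{\Ho}{\Pi^{ho}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cond}[2]{\ensuremath{(\mathrm{#1}_{#2})}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

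\begin{document}

\title{The fundamental $\infty$-category of a stratified space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Local systems on a reasonable space are the representations of its fundamental groupoid. On a stratified space $X$ their place is taken by constructible sheaves and, following MacPherson, one keeps only those paths which never return to a deeper stratum. Woolf calls these \emph{po-paths}, and their homotopy classes are the morphisms of his fundamental category $\Po_1X$. His main theorem \cite[Theorem 4.3]{woolf} identifies constructible sheaves of sets with functors on $\Po_1X$ when $X$ is homotopically stratified with finitely many strata, all locally $0$ and $1$-connected.

The subject has since developed in two directions. Lurie \cite{ha}, and in greater generality Porta and Teyssier \cite{pt}, classified constructible sheaves of spaces using a simplicial set of exit paths, provided the stratification is conical. Clausen and {\O}rsnes Jansen \cite{cj} and Haine, Porta and Teyssier \cite{hpt} dispensed with paths. They study the much larger class of \emph{exodromic} spaces, those whose constructible sheaves are classified, in a suitable way, by some $\infty$-category. That $\infty$-category is defined in terms of the sheaves, which leaves open whether it has a geometric description.

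We show that for complete metric spaces which are locally exodromic it does, and that the right paths are Woolf's. Let $\Po X$ be the $\infty$-category whose mapping spaces are the spaces of po-paths. No condition is placed on the poset of strata in any of the following results.
\begin{itemize}
\item Let $X$ be completely metrisable. If every open subset of $X$ is exodromic then the classifying $\infty$-category is $\Po X$. More precisely, for each $0\le n\le\infty$, po-paths classify the $n$-truncated constructible sheaves on all open subsets if and only if the stalk functors are corepresentable, and if and only if a local connectivity condition holds --- see Theorem \ref{main}.
\item For an arbitrary stratified space we give a necessary and sufficient local condition for Woolf's classification of constructible sheaves to hold on all open subsets, and we do the same for Lurie's --- see Theorem \ref{general}. Lurie's classification therefore holds for homotopically stratified metric spaces with locally contractible strata. It also holds for coarsenings of conical stratifications with such strata, which answers \cite[Question 5.5.4]{hpt} affirmatively --- see Corollary \ref{tame}.
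\item The first result is sharp in three ways. One cannot replace $\Po X$ by Lurie's model, even for a compact space with three strata. One cannot omit completeness. Nor is it enough that $X$ alone be exodromic --- see \S\ref{examples}.
\end{itemize}

\subsection{Structure of the paper}

In \S\ref{fund} we define the two path categories and the monodromy of a constructible sheaf. In \S\ref{local} we introduce the local conditions and prove the results valid for all spaces. In \S\ref{universal} we assume only that stalks are corepresentable, and deduce a van Kampen formula. The heart of the paper is \S\ref{paths}, where that formula is applied at smaller and smaller scales to manufacture families of po-paths. The counterexamples are in \S\ref{examples}, and Appendix \ref{appendix} contains two lemmas of homotopy theory.

\subsection{Related work}

MacPherson's ideas were first published by Treumann \cite{treumann}. Lejay \cite{lejay} used hypersheaves to allow more general posets in Lurie's theorem, and Curry and Patel \cite{cp} classified constructible cosheaves. The most general classification by paths that we know of is that of \cite{pt}, for conical stratifications with locally weakly contractible strata. Its space-valued case is contained in Corollary \ref{tame}; we do not consider other coefficients. The functor $\Psi$ of \S\ref{local} is Lurie's, and Proposition \ref{structure} is in the spirit of \cite{cj,hpt}. For homotopically stratified metric spaces, Miller \cite{miller} compared po-paths with homotopy links, and Nand-Lal \cite{nandlal} proved that Lurie's simplicial set is a quasi-category; see also Waas \cite{waas}.

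The idea of obtaining a map into a complete metric space as a limit of combinatorial approximations is classical. It underlies the theorem that a connected, locally connected, complete metric space is path-connected, its topos-theoretic analogue \cite{mw}, and Michael's selection theorem \cite{michael}. What is added here is a way to do this for families of paths while preserving an order.

\section{The fundamental $\infty$-category}
\label{fund}

A \emph{stratified space} is a topological space $X$ with a continuous map $s$ to a poset $P$, whose open sets are the upward-closed ones. The strata are the fibres $X_p$, and we write $x\le y$ for $s(x)\le s(y)$. For any $W\subset X$ the set $W^\uparrow$ of points lying above some point of $W$ is an open union of strata. Composing $s$ with an increasing map of posets gives a \emph{coarsening}. Neighbourhoods are always open.

Fix $0\le n\le\infty$. Let $\Spc_n$ be the $\infty$-category of $n$-truncated spaces and $\tau_n$ the truncation functor, so that $\Spc_0$ is the category of sets. A \emph{sheaf} is a hypercomplete sheaf of spaces, and pullbacks and constant sheaves are taken in this sense. Equivalences are therefore detected on stalks. We write $\Sh_n(X)$ for the $n$-truncated sheaves and $\Cons_n(X)$ for the \emph{constructible} ones, those which are locally constant on each stratum. For a map $g:D\to X$ we put $F(g)=\Gamma(D,g^*F)$.

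A \emph{po-path} is a path $\gamma$ with $\gamma(t)\le\gamma(t')$ whenever $t\le t'$. A \emph{family} of po-paths over a simplex $A$ consists of a continuous function $\ell:A\to[0,\infty)$ and a continuous map
$$
g:D=\{(a,t)\mid a\in A,\ 0\le t\le\ell(a)\}\to X
$$
such that each $g(a,-)$ is a po-path. An \emph{exit simplex} is a map $\sigma:|\Delta^k|\to X$ for which the stratum of $\sigma(t_0,\ldots,t_k)$ depends only on the largest $i$ with $t_i\neq0$.

\begin{definition}
The \emph{fundamental $\infty$-category} $\Po X$ is presented by the simplicial category whose objects are the points of $X$, and whose $j$-simplices of morphisms from $x$ to $y$ are the families over $|\Delta^j|$ of po-paths from $x$ to $y$. Composition is concatenation. We write $\Ho X$ for the $\infty$-category presented, in the Joyal model structure, by Lurie's simplicial set of exit simplices.
\end{definition}

Rescaling shows that $\Po X(x,y)$ is equivalent to the space of po-paths $[0,1]\to X$ from $x$ to $y$, with the compact-open topology. So the homotopy category of $\Po X$ is Woolf's $\Po_1X$. From now on $\Pi$ stands for either $\Po$ or $\Ho$. In both cases a morphism between points of the same stratum is invertible.

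\begin{lemma}
\label{transport}
Let $F$ be constructible. For a family of po-paths $g$ the restriction $F(g)\to F(g|_{A\times0})$ is an equivalence. For an exit simplex $\sigma$, so is the restriction of $F(\sigma)$ to the stalk at the initial vertex.
\end{lemma}
\begin{proof}
The domains are compact and finite-dimensional. Hence all sheaves on them are hypercomplete, and proper base change applies \cite[7.2.1.12, 7.2.3.6, 7.3.1.18]{htt}. Pushing forward to $A$ reduces the first claim to the case of one po-path $\gamma:[0,\ell]\to X$. Let $E(t)$ be the space of sections of $\gamma^*F$ over $[0,t]$.

For $t<\ell$ we have $E(t)\simeq\colim_{t'>t}E(t')$. For $t>0$ the path stays in one stratum on some $[t-\epsilon,t]$, because $\gamma(t)^\uparrow$ is open. Shrinking $\epsilon$, the sheaf is constant there, so by Mayer--Vietoris $E(t)\to E(t')$ is an equivalence for $t'\in[t-\epsilon,t]$. Now consider the set of $t$ such that $E(\ell)\to E(t')$ is an equivalence for all $t'\ge t$. By the first fact it contains its infimum, and by the second this infimum is $0$.

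For the second claim, pull back along the map $|\Delta^{k-1}|\times[0,1]\to|\Delta^k|$ which sweeps out the segments from the initial vertex. Its fibres are points or simplices, so the space of sections is unchanged, and the first claim applies.
\end{proof}

Inverting this equivalence and restricting to the ends of the paths defines \emph{transport} along $g$. To make it functorial, call a string of composable $j$-simplices a \emph{cell} of $\Po X$, and call an exit simplex a cell of $\Ho X$. The cells are the objects of the category of bisimplices, respectively simplices. Each cell gives a map $g:D\to X$, by concatenation in the first case, and a morphism of cells gives a map of domains over $X$. So $g\mapsto F(g)$ is a presheaf on cells, and by the lemma it inverts the morphisms which preserve the initial vertex. Such presheaves are the same thing as functors on $\Pi X$. For a simplicial set this is \cite[Theorem 1.3]{stevenson}, and the case of a simplicial category follows by taking the colimit over $j$. We obtain the \emph{monodromy} functor
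$$
\mu:\Cons_n(X)\to\Fun(\Pi X,\Spc_n),\qquad \mu F(x)=F_x,
$$
which is natural in $X$. We want to know when the following holds.
\begin{description}
\item[\cond{E}{n}] For every open $U\subset X$, the functor $\mu:\Cons_n(U)\to\Fun(\Pi U,\Spc_n)$ is an equivalence.
\end{description}

\section{Local connectivity}
\label{local}

Consider two further conditions. The first says that each point is locally initial, and makes sense for either choice of $\Pi$. The second is for $\Po$ and finite $n$. A section of a functor means a map to it from the terminal functor.
\begin{description}
\item[\cond{I}{n}] Each neighbourhood $U$ of each point $z$ contains a neighbourhood $V$ such that $\tau_n\Pi U(z,-)$ has a section $c$ over $\Pi V$ with $c(z)\simeq{\rm id}_z$.
\item[\cond{C}{n}] Each neighbourhood $U$ of each point $z$ contains a neighbourhood $V$ such that, for all $y\in V$, the space $\Po U(z,y)$ is non-empty and every map $S^k\to\Po V(z,y)$ with $0\le k\le n$ is null-homotopic in it.
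\end{description}
Thus \cond{C}{0} asks that every $y\in V$ be reached from $z$ by a po-path in $U$, and that any two such po-paths lying in $V$ be homotopic through po-paths in $U$.

\begin{lemma}
\label{spheres}
For $\Po$ and finite $n$, conditions \cond{I}{n} and \cond{C}{n} are equivalent.
\end{lemma}
\begin{proof}
Given $c$, the Yoneda lemma shows that $\Po V(z,-)\to\tau_n\Po U(z,-)$ factors through $c$. This gives \cond{C}{n}. Conversely, use \cond{C}{n} to choose successive neighbourhoods $U=V_0\supset\cdots\supset V_{n+2}$, and put $A_j=\Po V_j(z,-)$. By Lemma \ref{ghost}, for $j\le n$ the map $A_{j+1}\to\tau_{n-j}A_j$ of functors on $\Po V_{j+1}$ factors through $\tau_{n-j-1}A_{j+1}$. Composing gives a map $\tau_{-1}A_{n+1}\to\tau_nA_0$ which preserves ${\rm id}_z$. Its source is terminal over $\Po V_{n+2}$.
\end{proof}

For $G:\Pi U\to\Spc_n$ let $\Psi G$ be the sheaf on $U$ associated to $V\mapsto\lim_{\Pi V}G$. Evaluation at $z$ gives a map $e:(\Psi G)_z\to G(z)$. A section of a constructible sheaf $F$ pulls back compatibly to all cells, so there is also a natural map $F\to\Psi\mu F$.

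\begin{proposition}
\label{psi}
Assume \cond{I}{n}. Then $e$ is an equivalence, $\Psi G$ is constructible, and $F\to\Psi\mu F$ is an equivalence.
\end{proposition}
\begin{proof}
Let $z$, $V$ and $c$ be as in \cond{I}{n}. A point of $G(z)$ classifies a map $\tau_n\Pi U(z,-)\to G$, and composing with $c$ defines $\kappa:G(z)\to\lim_{\Pi V}G$. Clearly $e\kappa\simeq{\rm id}$. By Yoneda, $\kappa e$ is the restriction $\lim_{\Pi U}G\to\lim_{\Pi V}G$. The same applies to any smaller neighbourhood in place of $U$, so Lemma \ref{germ} proves the first claim.

Regard $\kappa$ as a map from the constant sheaf with value $G(z)$ to $\Psi G|_V$. On the stalk at $y$ it is $G(c(y))$, which is an equivalence when $y$ is in the stratum of $z$. So $\Psi G$ is constructible. Finally, the composite $F_z\to(\Psi\mu F)_z\to\mu F(z)$ is the identity.
\end{proof}

\begin{theorem}
\label{general}
Let $X$ be any stratified space.
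\begin{enumerate}
\item For either choice of $\Pi$, \cond{E}{n} implies \cond{I}{n}.
\item For $\Ho$ and every $n$, \cond{E}{n} and \cond{I}{n} are equivalent.
\item For $\Po$, \cond{E}{0} and \cond{C}{0} are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Under \cond{E}{n} we have $\tau_n\Pi U(z,-)\simeq\mu F$ for some constructible $F$. The germ ${\rm id}_z\in F_z$ extends to a section over some $V$, and this gives $c$. For the converses, by Lemma \ref{spheres} and Proposition \ref{psi}, it remains to produce a natural equivalence $\mu\Psi G\simeq G$.

Take $\Ho$ first. Stratify $|\Delta^k|$ by the index of the last non-zero coordinate. This is conical, so by Lurie's van Kampen theorem \cite[A.7.1]{ha} the functor $\Ho$ takes covering sieves of its open subsets to colimit diagrams. Hence, for an exit simplex $\sigma$, the presheaf $O\mapsto\lim_{\Ho O}G\sigma$ on $|\Delta^k|$ is a sheaf. It receives a map from $\sigma^*\Psi G$ by adjunction. Taking global sections and restricting to the identity simplex gives
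$$
(\Psi G)(\sigma)\to\lim_{\Ho|\Delta^k|}G\sigma\to\lim_{\Delta^k}G\sigma,
$$
naturally in $\sigma$. This is a map $\mu\Psi G\to G$ of presheaves on cells. On vertices it is $e$, so it is an equivalence.

For $\Po$ and $n=0$ we need only check that the bijections $e$ commute with transport along a single po-path $\gamma$. Let $\beta$ be a section of $\gamma^*\Psi G$. Cut the interval into pieces $[t,t']$, on each of which $\beta$ is pulled back from some $\alpha\in\lim_{\Po V}G$ with $\gamma[t,t']\subset V$. Then $G(\gamma|_{[t,t']})$ takes $e\beta(t)=\alpha(\gamma(t))$ to $\alpha(\gamma(t'))=e\beta(t')$, as required.
\end{proof}

\begin{proposition}
\label{localise}
If $X$ and a coarsening $X'$ both satisfy \cond{E}{\infty}, then $\Pi X\to\Pi X'$ is the localisation at the morphisms whose ends lie in one stratum of $X'$.
\end{proposition}
\begin{proof}
These morphisms are inverted. Restriction of functors corresponds to the inclusion $\Cons_\infty(X')\subset\Cons_\infty(X)$, so it is fully faithful. If $G:\Pi X\to\Spc_\infty$ inverts them, the map $\kappa$ above shows that $\Psi G$ is constructible on $X'$. So the functor from the localisation to $\Pi X'$ induces an equivalence on $\Fun(-,\Spc_\infty)$. Being surjective on objects, it is an equivalence; compare \cite[Remark 4.4]{woolf}.
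\end{proof}

\subsection{Tame spaces}

Call $X$ \emph{tame} if each $z\in X_p$ has a neighbourhood $N$ and a homotopy $H:N\times[0,1]\to X$ such that
$$
H(v,1)=v,\qquad H(z,t)=z,\qquad H(v,0)\in X_p,
$$
and $H(v,t)$ is in the stratum of $v$ for $t>0$. Conically stratified spaces are tame, by shrinking the cone coordinate. So are homotopically stratified metric spaces with finitely many strata, since each stratum is a nearly stratum-preserving deformation retract of a neighbourhood \cite[Proposition 3.2]{quinn}.

Call a space \emph{locally $(n+1)$-connected} if each neighbourhood $U$ of each point contains a neighbourhood $V$ with $\Sing V\to\tau_{n+1}\Sing U$ null-homotopic. For finite $n$ this is the usual notion, by Lemma \ref{ghost}. For $n=\infty$ it holds in every locally weakly contractible space.

\begin{corollary}
\label{tame}
Let $X$ be tame with locally $(n+1)$-connected strata. Then every coarsening $X'$ of $X$, including $X$ itself, satisfies \cond{E}{n} for $\Ho$ and \cond{E}{0} for $\Po$.
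\end{corollary}
\begin{proof}
Let $z\in U\cap X_p$ and put $r=H(-,0)$. Choose a neighbourhood $Z$ of $z$ in $U\cap X_p$ with $\Sing Z\to\tau_{n+1}\Sing(U\cap X_p)$ null-homotopic. Then choose $V\ni z$ with $H(V\times[0,1])\subset U$ and $r(V)\subset Z$. Stratify $U$ and $V$ as subsets of $X'$.

If $\sigma$ is an exit $k$-simplex of $V$ and $\alpha:[k]\to[1]$ is increasing, then $H(\sigma,|\alpha|)$ is an exit simplex of $U$. So $H$ is a natural transformation from $r$ to the inclusion $\Ho V\to\Ho U$, and it is the identity at $z$. The null-homotopy, normalised to be constant at $z$, is a section over $\Sing Z$ of the $n$-truncated space of paths in $U\cap X_p$ starting at $z$. Pulling it back along $r$ and composing with $H$ proves \cond{I}{n}.

For \cond{C}{0} we argue as in \cite[Lemma 4.1]{woolf}. A path from $z$ to $r(y)$ in $U\cap X_p$, followed by $H(y,-)$, is a po-path to $y\in V$. Any po-path $\gamma$ in $V$ from $z$ to $y$ is homotopic to $r\gamma\cdot H(y,-)$ through the po-paths $r\gamma|_{[0,t]}\cdot H(\gamma(t),-)\cdot\gamma|_{[t,1]}$. Any two of the paths $r\gamma$ are homotopic in $U\cap X_p$. Now apply Theorem \ref{general}.
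\end{proof}

In particular, let $X$ be conical with locally weakly contractible strata. By Proposition \ref{localise}, the fibrant replacement of Lurie's simplicial set of any coarsening is the corresponding localisation of $\Ho X$. This is the statement asked about in \cite[Question 5.5.4]{hpt}.

\section{Stratified universal covers}
\label{universal}

Our last condition does not mention paths.
\begin{description}
\item[\cond{U}{n}] For every open $U\subset X$ and $x\in U$, the stalk functor $F\mapsto F_x$ on $\Cons_n(U)$ is corepresentable.
\end{description}
We write $h^x_U$ for the corepresenting sheaf and $1_x$ for its universal germ. With one stratum and $n=0$, it is the universal cover of $U$ based at $x$. Transporting $1_x$ defines
$$
\tr:\Pi U(x,y)\to(h^x_U)_y.
$$

\begin{lemma}
\label{section}
For either choice of $\Pi$, \cond{I}{n} implies \cond{U}{n}, and it implies that $\tr:\tau_n\Pi U(x,y)\to(h^x_U)_y$ has a section.
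\end{lemma}
\begin{proof}
Put $G=\tau_n\Pi U(x,-)$. For constructible $F$ the composite
$$
F_x\simeq\Map(G,\mu F)\to\Map(\Psi G,\Psi\mu F)\simeq\Map(\Psi G,F)\to F_x
$$
is the identity, where the last map evaluates on ${\rm id}_x\in G(x)\simeq(\Psi G)_x$. So the stalk is a retract of a corepresentable functor. Since $\Psi\mu\simeq{\rm id}$, the $\infty$-category $\Cons_n(U)$ is a retract of an idempotent complete one, and so is idempotent complete. This proves \cond{U}{n}. The map $\Psi(\tr):\Psi G\to h^x_U$ takes ${\rm id}_x$ to $1_x$, so it has a section. Take stalks at $y$.
\end{proof}

\begin{proposition}
\label{structure}
Assume \cond{U}{n}, and let $\mathcal H_U$ be the opposite of the full subcategory on the sheaves $h^x_U$. Then $\Cons_n(U)$ is closed under limits and colimits in $\Sh_n(U)$, and taking stalks is an equivalence $\Cons_n(U)\simeq\Fun(\mathcal H_U,\Spc_n)$.
\end{proposition}
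\begin{proof}
Let $z\in U_p=U\cap X_p$, and extend $1_z$ to a section of $h^z_U$ over a neighbourhood $V$. Composing with this section gives
$$
\kappa:F_z\simeq\Map(h^z_U,F)\to F(V),
$$
naturally in $F\in\Cons_n(U)$. Writing $e$ for passage to the germ at $z$, we have $e\kappa\simeq{\rm id}$, and $\kappa e$ is the restriction $F(U)\to F(V)$. All this also holds with a smaller neighbourhood in place of $U$.

First we show that strata are locally connected. Let $C\ni z$ be open and closed in $U_p$. The union of $C$ with the strata of $U$ strictly above $p$ is an open set, and it is constructible when regarded as a subsheaf of the terminal sheaf. Applying $\kappa$ to it gives $V\cap X_p\subset C$. So the quasi-components of $U_p$ are open, and therefore connected.

On a locally connected space, the set of points at which a map of locally constant sheaves is an equivalence is open and closed, as one sees on homotopy sheaves. Shrink $V$ so that $V\cap X_p$ is connected. Then $\kappa$ identifies $F|_{V\cap X_p}$ with the constant sheaf with value $F_z$, naturally in $F$. Hence $\Cons_n(U)$ is closed under colimits.

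The functor $\Cons_n(U)\to\Fun(\mathcal H_U,\Spc_n)$ is conservative and preserves colimits. It has a left adjoint taking the corepresentable functors to the $h^x_U$. The unit is an equivalence on corepresentables, hence everywhere, so the functor is an equivalence.

In particular $\Cons_n(U)$ has limits, and they are computed on stalks. Let $F$ be the limit in $\Sh_n(U)$ of constructible sheaves $F_\alpha$. Taking the limit of the maps $\kappa$ and applying Lemma \ref{germ} gives $F_z\simeq\lim(F_\alpha)_z$. So the two limits agree.
\end{proof}

By definition \cite[Definition 0.2.1]{hpt}, $X$ is \emph{exodromic} if $\Cons_\infty(X)$ is a presheaf $\infty$-category, it is closed under limits and colimits in $\Sh_\infty(X)$, and $s^*:\Fun(P,\Spc_\infty)\to\Cons_\infty(X)$ preserves limits.

\begin{corollary}
\label{exodromic}
\cond{U}{\infty} holds if and only if every open subset of $X$ is exodromic.
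\end{corollary}
\begin{proof}
Under \cond{U}{\infty} the first two requirements hold by the proposition. The third holds because $(s^*A)_x=A(s(x))$ and limits are computed on stalks. Conversely, pullback along any stratified map of exodromic spaces is induced by a functor between the classifying $\infty$-categories \cite[Theorem 0.3.1(2)]{hpt}. Applied to the inclusion of a point, this says that the stalk is evaluation at an object, and so is corepresentable.
\end{proof}

\subsection{A van Kampen formula}

Assume \cond{U}{n}, fix $x\in U$, and take all colimits in $\Sh_n(U)$. For an open subset $j:W\hookrightarrow U$, Proposition \ref{structure} gives a left adjoint $L_W$ to the inclusion $\Cons_n(W)\subset\Sh_n(W)$. Define
$$
e_W=j_!j^*,\qquad T_W=j_!L_Wj^*,
$$
and let $\eta:e_W\to T_W$ be the unit. Both functors preserve colimits. When $x\in W$ we also put $T_W\delta=j_!h^x_W$, where $\delta$ is just a symbol. If $G|_W$ is constructible then
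$$
\Map(T_WF,G)\simeq\Map(F|_W,G|_W),\qquad\Map(T_W\delta,G)\simeq G_x.
$$
These universal properties make $T_WF$, $T_W\delta$ and $\eta$ functorial in $W$. For $F$ a sheaf or $\delta$, the map $\eta:T_WF=e_WT_WF\to T_WT_WF$ is an equivalence, which we call \emph{doubling}. One should think of $T_W$ as spreading a sheaf along the po-paths of $W$, although we do not yet know that there are any.

Let $\cW$ be an open cover of $W$ which is closed under passing to open subsets, and order it by inclusion. Put
$$
T=\colim_{W'\in\cW}T_{W'},\qquad T\delta=\colim_{x\in W'\in\cW}T_{W'}\delta .
$$
Doubling and the diagonal $\cW\to\cW^2$ give a map $d:T\to T^2$. Applying it to every factor gives $T^{2^r}\to T^{2^{r+1}}$.

\begin{lemma}
\label{vk}
For $F$ a sheaf or $\delta$, the map $\colim_rT^{2^r}F\to T_WF$ is an equivalence.
\end{lemma}
\begin{proof}
We may assume $W=U$. Write $L=T_U$, and call a map an $L$-equivalence if $L$ inverts it. The members of $\cW$ containing a given point form a contractible poset. Hence $\colim_{W'}e_{W'}F\simeq F$ for a sheaf $F$, and $\eta$ induces $u:F\to TF$. By the universal properties each $\eta$ is an $L$-equivalence. So $u$ is one, and therefore so is $TF\to LF$. Likewise $T\delta\to L\delta$ is an $L$-equivalence. By induction so is $T^kF\to LF$ for all $k\ge1$. It therefore suffices to show that $\colim_rT^{2^r}F$ is constructible.

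For a sheaf $G$ the map $d:TG\to T^2G$ is the composite
$$
\colim_{W'}e_{W'}T_{W'}G\to\colim_{W'',W'}e_{W''}T_{W'}G\xrightarrow{\ \eta\ }\colim_{W'',W'}T_{W''}T_{W'}G.
$$
When the first two terms are identified with $TG$, the first arrow is the identity. So $d$ is homotopic to $u:TG\to T(TG)$. Over any $V\in\cW$ this factors through $T_VTG$, which is constructible on $V$. For $r\ge1$ the $r$th map in our sequence ends with such a $d$. So over $V$ the colimit is a sequential colimit of constructible sheaves, and hence is constructible.
\end{proof}

\section{Constructing po-paths}
\label{paths}

Let $X$ be completely metrisable and satisfy \cond{U}{n}. Fix an open subset $U$, a complete metric on $U$, and points $x,y\in U$. Let $Y$ be the space of po-paths $[0,1]\to U$ from $x$ to $y$.

A \emph{tube} is a sequence $O=(W_1,\ldots,W_m)$ of open subsets of $U$, where $m$ is a power of $2$ and $x\in W_1$. We identify it with the doubled sequence $(W_1,W_1,\ldots,W_m,W_m)$. Equivalently, putting $t_i=i/m$, it is the step function with $O(0)=W_1$ and $O(t)=W_i$ for $t\in(t_{i-1},t_i]$. Tubes form a poset $\cO$ under pointwise inclusion. Define
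$$
Y(O)=\{\gamma\in Y\mid\gamma[t_{i-1},t_i]\subset W_i\text{ for all }i\},\qquad
\Phi(O)=(T_{W_m}\cdots T_{W_1}\delta)_y .
$$
The poset $\cO$ is the increasing union of the posets of tubes of fixed length, so the doubling equivalences make $\Phi$ a functor $\cO\to\Spc_n$. Since $T_WF$ is empty outside $W$, and $T_W\emptyset=\emptyset$, we have
\begin{equation}
\label{nonempty}
\Phi(O)\neq\emptyset\ \Longrightarrow\ y\in W_m\text{ and }W_i\cap W_{i+1}\ne\emptyset\text{ for all }i<m.
\end{equation}

There is a natural transformation $\tr:\Sing Y(O)\to\Phi(O)$. To define it, put $F_i=T_{W_i}\cdots T_{W_1}\delta$, and let $g:A\times[0,1]\to U$ be a singular simplex of $Y(O)$, with slices $g_t$. Start with $1_x\in F_1(g_0)$ and transport it to $F_1(g_{t_1})$. Apply $\eta$ to reach $F_2(g_{t_1})$, transport to $F_2(g_{t_2})$, and continue, ending in $F_m(g_1)\simeq\Phi(O)$. Each step is natural in $A$ and in $O$. The construction is naturally compatible with doubling, because transport commutes with maps of constructible sheaves and with cutting an interval in two. For the tube $(U)$ it is the map $\tr$ of \S\ref{universal}.

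The next definition is what will force our limiting paths to be increasing. Let $O^\circ$ be the tube with entries
$$
W_i^\circ=W_i\cap W_1^\uparrow\cap\cdots\cap W_{i-1}^\uparrow .
$$
This is compatible with doubling and increasing in $O$, and $Y(O^\circ)=Y(O)$. A tube $O'$ is an \emph{$\epsilon$-refinement} of $O$ if, for every $t$, the set $O'(t)$ has diameter at most $\epsilon$ and its closure lies in $O^\circ(t)$.

\begin{lemma}
\label{refine}
The map $\colim\Phi(O')\to\Phi(O)$ is an equivalence, where the colimit is taken in $\Spc_n$ over the poset of $\epsilon$-refinements $O'$ of $O$.
\end{lemma}
\begin{proof}
Suppose $N$ is an open union of strata and $F$ is empty outside $N$. Then $T_{W\cap N}F$ is constructible on $W$, so $T_{W\cap N}F\simeq T_WF$ by the universal property. By induction on $i$ it follows that $\Phi(O^\circ)\simeq\Phi(O)$.

Let $\cW_i$ consist of the open sets of diameter at most $\epsilon$ with closure in $W_i^\circ$, and let $T_i$ be the associated functor. The $\epsilon$-refinements of length $2^rm$ form the poset $\prod_i\cW_i^{2^r}$, except that the first entry must contain $x$. Everything preserves colimits, so the colimit of $\Phi$ over this poset is $(T_m^{2^r}\cdots T_1^{2^r}\delta)_y$. By Lemma \ref{vk} the colimit of these over $r$ is $\Phi(O^\circ)$.
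\end{proof}

\begin{proposition}
\label{extend}
Let $K$ be a simplex of dimension at most $n+1$, and let $g:\partial K\to Y$ be continuous. If $\tr\circ g:\partial K\to(h^x_U)_y$ extends over $K$, then so does $g$.
\end{proposition}
\begin{proof}
\emph{Approximations.} Let $\cE\to N\cO$ be a left fibration classified by $\Phi$. The part of $\cE$ over a subposet has the homotopy type of the homotopy colimit of $\Phi$ over that subposet \cite[3.3.4.6]{htt}. Let $\cE_O$ be the part over the tubes contained in $O$, and $\cE_O^\epsilon$ the part over the $\epsilon$-refinements of $O$. Both increase with $O$, and $\cE_O\simeq\Phi(O)$ is $n$-truncated. By Lemma \ref{refine} the pair $(\cE_O,\cE_O^\epsilon)$ is $(n+1)$-connected.

Let $K_r$ be the $r$th barycentric subdivision of $K$, so that $K_{r+1}$ is the nerve of the poset of simplices of $K_r$. The \emph{carrier} in $K_r$ of a point or a smaller simplex is the least closed simplex containing it. Let $\mathcal A$ be the poset of pairs $(\rho,O)$, where $\rho$ is a closed simplex of some $\partial K_r$ and $g(\rho)\subset Y(O)$, ordered by inclusion in both entries. Each $\rho$ is contractible, so the maps $\tr\circ g|_\rho$ form a section of $\Phi$ over $\mathcal A$. We represent it once and for all by a map $\theta:N\mathcal A\to\cE$ over $N\cO$.

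An \emph{approximation} on $K_r$ is a simplicial map $f:K_{r+1}\to\cE$ whose restriction to the boundary is $\theta\alpha$, for some increasing map $\alpha(\rho)=(\hat\rho,O_\rho)$ from the simplices of $\partial K_r$ to $\mathcal A$ with $\rho\subset\hat\rho$. Projecting to $N\cO$, it attaches a tube $O_\sigma$ to each simplex $\sigma$ of $K_r$. These tubes increase with $\sigma$ and have $\Phi(O_\sigma)\ne\emptyset$. On the boundary $g(\sigma)\subset Y(O_\sigma)$. The fibre of $\cE$ over $(U)$ is a Kan complex modelling $(h^x_U)_y$, so the hypothesis provides an approximation on $K_0$ with every tube equal to $(U)$.

\emph{Refinement.} Given $f$ and $\epsilon>0$, we construct an approximation on a finer subdivision in which the tube of each simplex is an $\epsilon$-refinement of $O_\sigma$, where $\sigma$ is its carrier in $K_r$.

We begin on the boundary. Choose $q\ge r$, a length $m'$ and $\beta>0$. For a simplex $\rho$ of $\partial K_q$, let $O'_\rho$ be the tube of length $m'$ whose $i$th entry is the open $\beta$-neighbourhood of the compact set swept out by the paths $g(\rho)$ during the $i$th time interval. Recall that $g(\sigma)\subset Y(O_\sigma^\circ)$. So if $q$ and $m'$ are large and $\beta$ is small, every $O'_\rho$ is an $\epsilon$-refinement of $O_\sigma$, where $\sigma$ is the carrier of $\rho$. Put $\alpha'(\rho)=(\rho,O'_\rho)$. Then $\alpha'$ is increasing and $\alpha'(\rho)\le\alpha(\sigma)$.

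Let $\bar f:K_{q+1}\to\cE$ be the composite of $f$ with the nerve of the carrier map. It takes each subdivided simplex $\sigma$ of $K_r$ into $\cE_{O_\sigma}$. Applying $\theta$ to the inequalities $\alpha'(\rho)\le\alpha(\sigma)$ gives a homotopy on the boundary between $\bar f$ and $\theta\alpha'$. This homotopy keeps each $\sigma$ in $\cE_{O_\sigma}$, and $\theta\alpha'$ takes $\sigma$ into $\cE^\epsilon_{O_\sigma}$.

Now pass to Kan's fibrant replacement $\Ex^\infty$, and extend the homotopy over the remaining simplices $\sigma$ of $K_r$ by induction on dimension. As $\dim\sigma\le n+1$, the connectivity of the pair lets us do this inside $\Ex^\infty\cE_{O_\sigma}$ and ending in $\Ex^\infty\cE^\epsilon_{O_\sigma}$. The result is an extension of $\theta\alpha'$ to $K_{q+1}$. By finiteness there is an $l$ such that it takes each $\sigma$ into $\Ex^l\cE^\epsilon_{O_\sigma}$. Its adjoint $K_{q+l+1}\to\cE$ takes each $\sigma$ into $\cE^\epsilon_{O_\sigma}$. On the boundary it is $\theta\alpha'$ composed with last vertex maps, and these are nerves of carrier maps. So it is an approximation of the required kind.

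\emph{The limit.} Iterate, obtaining approximations $f_1,f_2,\ldots$, with $\epsilon=2^{-j}$ at the $j$th step. For $a\in K$ let $O_j(a,-)$ be the tube which $f_j$ attaches to the carrier of $a$. The sets $O_j(a,t)$ are non-empty by (\ref{nonempty}), they have diameter at most $2^{-j}$, and
$$
\overline{O_{j+1}(a,t)}\subset O_j^\circ(a,t)\subset O_j(a,t).
$$
By completeness there is a unique point $\tilde g(a,t)$ lying in all of them. We have $\tilde g(a,0)=x$, and $\tilde g(a,1)=y$ by (\ref{nonempty}). For $a\in\partial K$ we have $\tilde g(a,-)=g(a)$.

Fix $j$, and write all the tubes of $f_j$ with a common length. If $(a',t')$ is close to $(a,t)$, then the carrier of $a'$ contains that of $a$, and $t,t'$ lie in equal or adjacent time intervals. So $O_j(a,t)\subset O_j(a',t)$, and the latter meets $O_j(a',t')$ by (\ref{nonempty}). Hence $\tilde g(a,t)$ and $\tilde g(a',t')$ are at distance at most $2^{1-j}$. Thus $\tilde g$ is continuous.

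Finally let $t<t'$. The set $\tilde g(a,t)^\uparrow$ is a neighbourhood of $\tilde g(a,t)$, so it contains $O_j(a,t)$ for large $j$. Then
$$
\tilde g(a,t')\in O_j^\circ(a,t')\subset O_j(a,t)^\uparrow\subset\tilde g(a,t)^\uparrow .
$$
So each $\tilde g(a,-)$ is a po-path, and $\tilde g$ is the desired extension.
\end{proof}

\begin{theorem}
\label{main}
Let $X$ be a completely metrisable space stratified by an arbitrary poset, and let $0\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item For every open $U\subset X$, monodromy is an equivalence
$$\Cons_n(U)\simeq\Fun(\Po U,\Spc_n).$$
\item $X$ satisfies \cond{I}{n} for $\Po$; equivalently, when $n$ is finite, it satisfies \cond{C}{n}.
\item For every open $U\subset X$, the stalk functors on $\Cons_n(U)$ are corepresentable; equivalently, when $n=\infty$, every open subset of $X$ is exodromic.
\end{enumerate}
\end{theorem}
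\begin{proof}
The alternative forms are Lemma \ref{spheres} and Corollary \ref{exodromic}. Theorem \ref{general} and Lemma \ref{section} give $1\Rightarrow2\Rightarrow3$. Assume 3. We claim that
$$
\tr:\tau_n\Po U(x,y)\to(h^x_U)_y
$$
is always an equivalence.

Suppose first that $n$ is finite. By Proposition \ref{extend}, the source is non-empty whenever the target is, and the map is injective on $\pi_0$ and on all homotopy groups. Given $z\in U$, extend $1_z$ to a section $c$ of $h^z_U$ over some $V$. For $y\in V$ the stalk $(h^z_U)_y$ contains $c(y)$, and the restriction of $\tr$ to $\Po V(z,y)$ is homotopic to the constant map at $c(y)$. Therefore \cond{C}{n} holds, and so does \cond{I}{n}. By Lemma \ref{section} the map $\tr$ has a section, which proves the claim. If $n=\infty$, then $\tau_kh^x_U$ corepresents the stalk on $\Cons_k(U)$ for every finite $k$. So every truncation of $\tr$ is an equivalence, and the claim follows.

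Monodromy is a functor from $\Po U$ to the $\infty$-category of stalk functors on $\Cons_n(U)$, which is $\mathcal H_U$. It is surjective on objects, and by the claim it is the $n$-truncation on mapping spaces. Hence $\Fun(\mathcal H_U,\Spc_n)\simeq\Fun(\Po U,\Spc_n)$, and Proposition \ref{structure} gives 1.
\end{proof}

\begin{corollary}
Let $X$ be completely metrisable, and suppose every open subset is exodromic. Then localising $\Po X$ at all morphisms gives the weak homotopy type of $X$. If moreover $X$ is a coarsening of a tame space with locally weakly contractible strata, then $\Ho X\simeq\Po X$.
\end{corollary}
\begin{proof}
Coarsenings of exodromic spaces are exodromic \cite[Theorem 0.3.1(3)]{hpt}. So the theorem applies to the trivial stratification too, and Proposition \ref{localise} gives the first statement. In the second, both sides are $\mathcal H_X$, by the theorem and Corollary \ref{tame}.
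\end{proof}

\begin{remark}
There is a dual classification. Define a cosheaf to be a colimit-preserving functor $E:\Sh_n(X)\to\Spc_n$, and call it constructible if the sheaves $\Map(E(-),B)$ are constructible for all $B\in\Spc_n$. These sheaves are the values of the right adjoint of $E$, so the condition says that $E$ factors through $L_X$. Under \cond{E}{n}, constructible cosheaves are therefore the contravariant functors on $\Pi X$. We do not compare this definition with the one by complete spreads in \cite{woolf}. We also leave open whether, for $n\geq1$, conditions 1 and 2 of Theorem \ref{main} are equivalent for arbitrary spaces, as they are for $n=0$.
\end{remark}

\section{Three examples}
\label{examples}

The first example shows that $\Po$ cannot be replaced by $\Ho$ in Theorem \ref{main}.

\begin{example}
Let $\Theta=\{(u,v)\mid0\le v\le u\le1\}$ and $z=(0,0)$. Attach a disc $D_0$ by gluing a radius to the side $v=u$, with the centre at $z$. For $k\ge1$ attach a disc $D_k$ by gluing a radius to the segment from $(2^{-k},0)$ to $(2^{-k},2^{-k-1})$, with the centre at $(2^{-k},0)$. With the path metric the result $X$ is compact. Stratify it over $0<1<2$, with $X_0=\{z\}$ and $X_1=\{(u,0)\mid u>0\}$. Let $V_j$ be the union of the part $u<3\cdot2^{-j-1}$ of $\Theta$, the matching concentric subdisc of $D_0$, and the $D_k$ with $k\ge j$. These form a basis of neighbourhoods of $z$.

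There is a continuous family of po-paths $c_w$ in $V_j$ from $z$ to each $w\in V_j$. In $D_0$ move radially. In $D_k$ follow $X_1$ to the centre and then move radially. In $\Theta$ take the broken line through $(\lambda u,0)$ to $(u,v)$, where $\lambda=\min(1,2-2v/u)$. Parametrise all these at constant speed. The homotopy $c_{\gamma(t)}\cdot\gamma|_{[t,1]}$ contracts $\Po V_j(z,y)$, so $z$ is initial in $\Po V_j$. Away from $z$ the space is a polyhedron, and radial paths in open stars play the same role. So $X$ satisfies the conditions of Theorem \ref{main} with $n=\infty$.

Call an exit $1$-simplex from $z$ to $X_2$ \emph{good} if it is homotopic, through such simplices, to one missing $D_0-\Theta$. Otherwise call it \emph{bad}. Suppose an exit $2$-simplex has its vertices in $X_0$, $X_1$ and $X_2$. Then its edge from $z$ to $X_2$ is good, since within the simplex it can be pushed as close as we like to the edge in $X_0\cup X_1$. In any other exit $2$-simplex, the edges from $z$ to $X_2$ have the same type. So there is a functor $G$ on $\Ho X$ whose value is a point on $X_0\cup X_1$ and $\{\text{good},\text{bad}\}$ on $X_2$. Edges in $X_2$ act as the identity, edges from $X_1$ to $X_2$ select `good', and edges from $z$ to $X_2$ select their own type.

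Bad edges exist. The group $G_j=\pi_1(V_j\cap X_2)$ is free on a loop $a$ around $z$ in $D_0$ and loops $b_k$ around the centres of the $D_k$ with $k\ge j$. Let $B\subset G_1=\pi_1X_2$ be generated by the $b_k$. Take an edge which, traversed towards $z$, reads $ab_1ab_2ab_3\cdots$, with the $k$th pair of letters inside $V_k$. Suppose it were good. For each $j$, all the paths of the homotopy would lie in $V_j$ for some initial period. Cutting the homotopy there would give
$$
ab_1\cdots ab_{j-1}\in hBG_j,
$$
where $h\in G_1$ is the track of the far end and does not depend on $j$. For large $j$ the reduced word of $h^{-1}ab_1\cdots ab_{j-1}$ ends in $ab_{j-1}$. But $b_{j-1}$ never follows $a$ in the reduced word of an element of $BG_j$.

So $G$ distinguishes two edges in some $V_j$ from $z$ to the same point. They are homotopic as po-paths, so no constructible sheaf distinguishes them. Thus \cond{E}{0} fails for $\Ho$.
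\end{example}

The second shows that completeness is needed.

\begin{example}
Let $X\subset\R^3$ be a Bernstein set, so that both $X$ and its complement meet every uncountable closed set. Give it a single stratum. It contains no arc and has no isolated point, so \cond{C}{0} fails.

Suppose $N\subset N'$ are open in $\R^3$ and $N\supset X\cap N'$. Then $N'-N$ is countable, so $N\to N'$ is an equivalence on fundamental groupoids. A separation of $X\cap N'$ extends to disjoint open sets in $N'$, so $X\cap N'$ is connected whenever $N'$ is. Now take a locally constant sheaf of sets on $X\cap N'$, and trivialise it over the traces of a family of balls. The transition functions are constant. They therefore define a locally constant sheaf on the union of the balls, and this extends to $N'$. Hence $\Cons_0(X\cap N')\simeq\Fun(\Pi_1N',\Spc_0)$, and \cond{U}{0} holds.
\end{example}

The third is a compact metric space which is exodromic, but whose constructible sheaves are not classified by po-paths.

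\begin{example}
Let $C$ be the presentation complex of $\Gamma=\langle a,b\mid bab^{-1}=a^2\rangle$, and let $B\subset C$ be the circle $b$. Attach a unit disc $D$ along $B$ to form $M$. Then $M\simeq C/B$ is contractible. Let $\phi:M\to M$ be a cellular map which is the identity on $D$, preserves $C$, and sends $a$ to $a^3$. Let $\psi:M\to[0,1]$ be the radius on $D$ and $1$ on $C$. Let $W$ be the mapping telescope of
$$
[0,1]\xleftarrow{\ \psi\ }M\xleftarrow{\ \phi\ }M\xleftarrow{\ \phi\ }\cdots,
$$
and let $X=W\cup\{z\}$ be its one-point compactification. Put $X_0=\{z\}$, let $X_1$ be the ray through $0$ and the centres of the discs, and let $X_2$ be the rest. Let $V_j$ consist of $z$ and the open tail of the telescope which deformation retracts to the $j$th copy of $M$.

The space $W$ is tame, and it deformation retracts to $[0,1]$ preserving strata. By Corollary \ref{tame} a constructible sheaf $F$ on $W$ is just a map of spaces $F_1\to F_2$. Since $C/B$ is contractible,
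$$
F(V_j-z)\simeq F_1\times_{\Map(B,F_2)}\Map(C,F_2)\simeq F_1 .
$$
So an extension of $F$ over $z$ is a space $F_0$ with a map to $F_1$. This means that $s^*:\Fun(0<1<2,\Spc_\infty)\to\Cons_\infty(X)$ is an equivalence. A sheaf on $X$ is constructible as soon as its restriction to $W$ is, so constructible sheaves are closed under limits and colimits. Thus $X$ is exodromic, and all po-paths from $z$ to $y\in X_2$ have the same monodromy. We show that they are not all homotopic.

Let $\Gamma=\pi_1(V_1\cap X_2)$ act on $\Z/3^j$, with $a$ adding $1$ and $b$ doubling. The element $0$ is fixed by $\langle a^{3^j},b\rangle$, which is the image of $\pi_1(V_{j+1}\cap X_2)$. Gluing along $0$ extends this local system to a constructible sheaf $F^j$ on $V_1$ with one-point stalks on $X_0\cup X_1$. By transport, a po-path in $V_1$ from $z$ to $X_2$ determines a $\Gamma$-orbit in $\lim\Z/3^j=\Z_3$. Paths through $X_1$ give the orbit $\Z[\frac12]$ of $0$. Paths which wind suitably around $a$ in each copy of $C$ give every orbit. Call a po-path in $X$ from $z$ to $y$ \emph{bad} if it has an initial segment in $V_1$, ending in $X_2$, whose orbit is not $\Z[\frac12]$. Both bad and non-bad paths exist.

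Let $\gamma_u$ be a homotopy through po-paths, and fix $u_0$. Choose $\epsilon$ with $\gamma_{u_0}[0,\epsilon]\subset V_1$ and $\gamma_{u_0}(\epsilon)\ne z$. The same then holds for $u$ in a small interval $J$ around $u_0$. Transport gives sections of all the $F^j$ along $u\mapsto\gamma_u(\epsilon)$. If $\gamma_{u_0}(\epsilon)\in X_2$, then for small $J$ this curve stays in $X_2$ and the orbit is constant. If $\gamma_{u_0}(\epsilon)\in X_1$, then for small $J$ the sections $0$ are defined along the curve too. The two sections of $F^j$ agree on an open set containing $u_0$. They can disagree only over $X_2$, where $F^j$ is locally constant, so they also disagree on an open set. Hence they agree on $J$, and no $\gamma_u$ with $u\in J$ is bad. So badness is a homotopy invariant.

It follows that $\mu$ is not an equivalence for $X$. By Theorem \ref{main}, this also shows that an open subset of an exodromic space need not be exodromic.
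\end{example}

\appendix

\section{Two lemmas on homotopy groups}
\label{appendix}

\begin{lemma}
\label{germ}
Let $(A_U)$ be a direct system of spaces indexed by the neighbourhoods of a point, with compatible maps $e:A_U\to B$. Suppose that for each $U$ there are $V\subset U$ and $\kappa:B\to A_V$ such that $e\kappa\simeq{\rm id}$ and $\kappa e$ is homotopic to the transition map $A_U\to A_V$. Then $\colim A_U\to B$ is an equivalence.
\end{lemma}
\begin{proof}
Homotopy groups commute with filtered colimits. The second identity gives injectivity on $\pi_0$ and on homotopy groups, and the first then gives surjectivity.
\end{proof}

\begin{lemma}
\label{ghost}
Let $k\ge0$, and let $A\to B$ be a map of space-valued functors on an $\infty$-category, with $B$ $k$-truncated. Suppose that at each object every map $S^k\to A$ becomes null-homotopic in $B$. Then $A\to B$ factors through $Q=\tau_{k-1}A$.
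\end{lemma}
\begin{proof}
Take the functorial Moore--Postnikov factorisation $A\to M\to B\times Q$. The first map is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. The second is injective on $\pi_k$ and bijective above. So $M$ is $k$-truncated, and $\pi_kM$ is the image of $\pi_kA$ in $\pi_k(B\times Q)$. By hypothesis this image is trivial; for $k=0$ it has at most one element. Hence $M\to Q$ is an equivalence, and $Q\simeq M\to B$ is the factorisation.
\end{proof}

\end{document}
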